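\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ii}{^{-1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Ascending chains and acylindrical actions]{Ascending chains in groups acting acylindrically on hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

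\begin{document}

\begin{abstract}
Let $G$ be hyperbolic relative to Noetherian subgroups, with torsion allowed. We prove that every Chabauty limit of locally relatively quasiconvex subgroups of bounded rank is finitely generated, so ascending chains of such subgroups stabilize. We also show that the ascending chain condition on subgroups of bounded rank is preserved by all acylindrical graphs of groups with Noetherian edge groups. It follows that this condition holds for every $3$-manifold, compact or not, which can be cut into compact pieces along spheres and incompressible tori. These results extend the three main theorems of Bering, Heikamp, Kohav, Lazarovich and Munro. In the other direction, we construct a torsion-free hyperbolic group with a strictly ascending chain of $3$-generated quasiconvex subgroups. The number $3$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}

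A group is \emph{Noetherian} if all of its subgroups are finitely generated. Nonabelian free groups are not Noetherian, but Takahasi \cite{Tak} and Higman \cite{Hig} showed that they have the following weaker property.

\begin{definition}
A group satisfies \emph{$\omega$ACC} if every chain of subgroups $H_1\le H_2\le\cdots$ with $\sup_i\operatorname{rank}H_i<\infty$ is eventually constant.
\end{definition}

Conditions of this kind were studied by B.~and G.~Baumslag \cite{BB}. The property holds for limit groups, by Shusterman \cite{Shu}, and for finite graphs of virtually polycyclic groups with finite edge groups, by Ara\'ujo, Silva and Sykiotis \cite{ASS}. After work on chains of free subgroups \cite{BL,KL}, Bering, Heikamp, Kohav, Lazarovich and Munro \cite{BHKLM} established $\omega$ACC for the fundamental groups of compact $3$-manifolds. They deduced it from a theorem on toral relatively hyperbolic groups and a combination theorem. We strengthen all three results.

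\begin{theoremA}\label{A}
Let $M$ be a connected $3$-manifold. Suppose that some locally finite, possibly empty, family of disjoint two-sided spheres and $\pi_1$-injective tori in the interior of $M$ cuts $M$ into compact pieces. Then $\pi_1(M)$ satisfies $\omega$ACC.
\end{theoremA}

Compressible tori cannot be allowed, since an increasing union of solid tori can have fundamental group $\bbZ[1/2]$.

A subgroup of a relatively hyperbolic group $G$ is \emph{locally relatively quasiconvex} if all of its finitely generated subgroups are relatively quasiconvex in $G$. A subgroup $U$ is the \emph{Chabauty limit} of subgroups $H_i$ if the indicator functions of the $H_i$ converge pointwise to that of $U$. For example, an ascending chain converges to its union.

\begin{theoremA}\label{B}
Let $G$ be hyperbolic relative to a finite collection of Noetherian subgroups. Every Chabauty limit of locally relatively quasiconvex subgroups of bounded rank is finitely generated and relatively quasiconvex. In particular, every ascending chain of such subgroups stabilizes.
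\end{theoremA}

The last sentence is \cite[Theorem B]{BHKLM} when $G$ is torsion-free and the peripheral subgroups are abelian. Theorem \ref{B} applies also to all hyperbolic groups with torsion and to all lattices in rank one simple Lie groups with finite center.

Call a graph of groups \emph{acylindrical} if there are $k,C\ge 1$ such that the pointwise stabilizer of each segment of length $k$ in its Bass--Serre tree has order at most $C$.

\begin{theoremA}\label{C}
Let $G$ be the fundamental group of an acylindrical graph of groups, finite or infinite. If the edge groups are Noetherian and the vertex groups satisfy $\omega$ACC, then $G$ satisfies $\omega$ACC.
\end{theoremA}

In \cite[Theorem C]{BHKLM} it is assumed in addition that $G$ is coherent, that its torsion is bounded, that the edge groups are abelian, that the graph is finite, and that $C=1$.

There are two natural ways in which one might hope to improve Theorem \ref{B}. The chains exhibited in \cite{KL,BHKLM} to show that some hypothesis on the subgroups is needed consist of distorted subgroups, so one might ask for quasiconvexity only. One might also replace ``Noetherian'' with the necessary condition that the peripheral subgroups satisfy $\omega$ACC. Both statements are false.

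\begin{theoremA}\label{D}\leavevmode
\begin{enumerate}
\item There is a torsion-free hyperbolic group with an infinite strictly ascending chain of $3$-generated quasiconvex subgroups.
\item In a torsion-free hyperbolic group, every ascending chain of $2$-generated quasiconvex subgroups stabilizes.
\item There is a finitely generated group, hyperbolic relative to subgroups satisfying $\omega$ACC, with an infinite strictly ascending chain of locally relatively quasiconvex free subgroups of rank $3$.
\end{enumerate}
\end{theoremA}

Theorems \ref{B} and \ref{C} come from a single statement about acylindrical actions on hyperbolic graphs, Theorem \ref{engine}. To prove it we shorten graphs which carry the subgroups. This strategy goes back to the minimal length carrier graphs of White \cite{Whi} and Biringer--Souto \cite{BS}, and to the folding methods of Kapovich--Weidmann \cite{KW} and Weidmann--Weller \cite{WW}; see also \cite{KL} and the recent work of Lazarovich--Munro \cite{LM}. To handle torsion we weight each edge by the reciprocal of the order of its stabilizer, as in Linnell's accessibility theorem \cite{Lin}. Unlike \cite{BHKLM}, we do not need the finiteness theorem of \cite{WW}. Theorem \ref{A} then follows from geometrization, along the lines of \cite{BHKLM}. The examples in Theorem \ref{D} are variations on the Rips construction \cite{Rip}.

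\section{Preliminaries}

\subsection{Chains and limits}

The first two parts of the next lemma can be found in \cite{ASS,BHKLM}.

\begin{lemma}\label{closure}\leavevmode
\begin{enumerate}
\item $\omega$ACC passes to subgroups and to finite index overgroups.
\item If $Z\lhd G$ is Noetherian and $G/Z$ satisfies $\omega$ACC, then so does $G$.
\item If a countable group satisfies $\omega$ACC and each of its finite subsets lies in a subgroup of rank at most $r$, then it is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
A chain stabilizes as soon as its intersection with a normal subgroup and its image in the quotient both do. This gives (2), and together with Schreier's rank bound it gives (1). The group in (3) is an ascending union of subgroups of rank at most $r$.
\end{proof}

Fix a nonprincipal ultrafilter on $\mathbb N$. A statement holds for \emph{almost every} $i$ if it holds on a member of the ultrafilter. Thus a sequence taking finitely many values is constant for almost every $i$. For subsets $S_i$ of a fixed set, $\lim S_i$ denotes the set of elements lying in almost every $S_i$. If subgroups $H_i$ have a Chabauty limit, then it equals $\lim H_i$.

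\subsection{Hyperbolic graphs}

We use the conventions of Serre \cite{Ser} for graphs and graphs of groups. An oriented edge $e$ runs from $e_-$ to $e_+$. Actions are without inversions, and $H_x$ is the stabilizer of $x$ in $H$. An action is \emph{cocompact} if the quotient graph is finite.

Let $X$ be a connected graph whose geodesic triangles are $\delta$-slim, where $\delta\ge1$ is an integer. Points of $X$ are always vertices, and geodesics are parametrized by arc length. A subset $C$ is \emph{$\kappa$-quasiconvex} if every geodesic with endpoints in $C$ stays within distance $\kappa$ of $C$. For nonempty subsets $A,B,C$ put
\[
(A|B)_C=\min\{d(C,\gamma):\gamma\text{ is a geodesic from a point of $A$ to a point of $B$}\}.
\]
This is symmetric in $A,B$ and is at most $d(C,A)$. Slimness gives
\begin{equation}\label{ultra}
(A|B)_C\ge\min\{(A|A')_C,(A'|B)_C\}-\delta .
\end{equation}
A \emph{bridge} from $C$ to $A$ is a geodesic of length $d(C,A)$ from a point of $C$ to a point of $A$.

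\begin{lemma}\label{fellow}
Let $C$ be $\kappa$-quasiconvex, and let $\alpha,\alpha'$ be bridges from $C$ to $A,A'$. If $\kappa+2\delta<s<(A|A')_C-2\delta$, then $d(\alpha(s),\alpha'(s))\le4\delta$.
\end{lemma}

\begin{proof}
Complete $\alpha,\alpha'$ to a geodesic quadrilateral by joining their initial points and their terminal points. Since $d(\alpha(s),C)=s$, the point $\alpha(s)$ is more than $2\delta$ away from both new sides. Hence it is within $2\delta$ of some $\alpha'(s')$. Comparing distances to $C$ gives $|s-s'|\le2\delta$.
\end{proof}

\begin{lemma}\label{localglobal}
Let $C_0,\dots,C_n$ be $\kappa$-quasiconvex, where $n\ge1$. Suppose that $d(C_{j-1},C_j)\ge L$ for $1\le j\le n$ and $(C_{j-1}|C_{j+1})_{C_j}\le D$ for $1\le j<n$, where $D\ge 0$. Put $K=D+\kappa+3\delta$. If $L>2K$, then $d(C_0,C_n)\ge L-K$.
\end{lemma}

\begin{proof}
Fix $y\in C_0$. We show by induction on $j$ that all geodesics from $y$ to points of $C_{j-1}$ are at distance at least $L-K$ from $C_j$. For $j=1$ this follows from the quasiconvexity of $C_0$.

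Suppose it holds for $j$ and fails for $j+1$. Then there are $c\in C_j$, $w\in[y,c]$ and $b'\in C_{j+1}$ with $d(w,b')<L-K$. Choose a geodesic $[a,b]$, with $a\in C_{j-1}$ and $b\in C_{j+1}$, which comes within $D$ of $C_j$. By slimness, some point $m$ of
\[
[a,y]\cup[y,w]\cup[w,b']\cup[b',b]
\]
is within $D+2\delta$ of $C_j$, where we take $[y,w]\subset[y,c]$. The first, third and fourth segments are at distance more than $K$ from $C_j$, by the induction hypothesis, the choice of $w$, and the quasiconvexity of $C_{j+1}$ respectively. So $m\in[y,w]$, and $w$ lies on a geodesic from $m$ to $c$. Slimness and the quasiconvexity of $C_j$ now give $d(w,C_j)\le K$, a contradiction.
\end{proof}

\begin{definition}[Acylindricity]
An action of $G$ on $X$ is \emph{acylindrical} if for each $\varepsilon$ there are $R,N$ such that, whenever $d(x,y)\ge R$, at most $N$ elements of $G$ move both $x$ and $y$ by at most $\varepsilon$.
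\end{definition}

The action on the Bass--Serre tree of an acylindrical graph of groups is acylindrical. Indeed, an element moving the ends of a long segment by at most $\varepsilon$ shifts a given middle subsegment of length $k$ along it by at most $\varepsilon$, so there are at most $(2\varepsilon+1)C$ such elements.

\subsection{Relatively hyperbolic groups}\label{relhyp}

A graph is \emph{fine} if each edge lies in finitely many circuits of each length. Following Bowditch \cite{Bow}, $G$ is \emph{hyperbolic relative to $\bbP$} if it acts cocompactly, with finite edge stabilizers, on a connected fine hyperbolic simplicial graph $X$ whose infinite vertex stabilizers are the conjugates of the infinite members of $\bbP$. A subgroup is \emph{relatively quasiconvex} if it acts cocompactly on a nonempty, connected, quasi-isometrically embedded subgraph of $X$. By Mart\'inez-Pedroza and Wise \cite{MPW}, this does not depend on $X$ and agrees with the other usual definitions for countable groups. The action on $X$ is acylindrical by \cite[Proposition 5.2]{Osi16}, since $X$ is equivariantly quasi-isometric to a relative Cayley graph.

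The \emph{angle} at $v$ between edges $\{v,w\}$ and $\{v,w'\}$ is the distance, possibly infinite, from $w$ to $w'$ in $X\setminus\{v\}$. Angles at $v$ satisfy the triangle inequality. We use two facts.
\begin{itemize}
\item[(F1)] For each $\theta$, finitely many edges make an angle at most $\theta$ with a given edge. Two vertices are joined by finitely many geodesics \cite{Bow}.
\item[(F2)] There is $\theta_0$ such that if geodesics $[x,v]$ and $[v,y]$ make an angle greater than $\theta_0$ at $v$, then their concatenation is a geodesic \cite[\S1]{Dah}.
\end{itemize}

\section{Carriers for acylindrical actions}

\begin{setup}\label{setup}
The group $G$ acts acylindrically on a connected graph $X$ with $\delta$-slim triangles, and $o\in X$ is a basepoint. The positive integers $R,N$ are acylindricity constants for $\varepsilon=4\delta$.
\end{setup}

\begin{definition}[Small subgroups]
A subgroup of $G$ is \emph{$\mu$-small at $x\in X$} if it is generated by at most $\mu$ elements, each moving $x$ by at most $\mu$.
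\end{definition}

If $V$ is $\mu$-small at $x$, then it is $\mu$-small at every point of $Vx$. The goal of this section is the following theorem.

\begin{theorem}\label{engine}
Assume Setup \ref{setup}. Let $H_1,H_2,\ldots$ be subgroups of $G$ of rank at most $r$ which satisfy:
\begin{itemize}
\item[(Q)] for each $\mu$ there is $\kappa$ such that, if a subgroup $V$ of some $H_i$ is $\mu$-small at a point $x$, then $Vx$ is $\kappa$-quasiconvex.
\end{itemize}
Then there are $\mu$ and subgroups $V_i\le H_i$, all $\mu$-small at $o$, with $\lim V_i=\lim H_i$.
\end{theorem}

\subsection{Length and complexity}

\begin{definition}[Carrier]
A \emph{$\mu$-carrier} for $H\le G$ consists of a connected graph $Y$ with a cocompact $H$-action, a base vertex $v_0$, an $H$-invariant set of \emph{marked} vertices containing $v_0$, and a subset $C_v\subset X$ for each vertex $v$, such that:
\begin{enumerate}
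\item $C_{hv}=hC_v$ for all $h\in H$, and $o\in C_{v_0}$;
\item $C_v$ is a single $H_v$-orbit, and $H_v$ is $\mu$-small at its points;
\item the stabilizers of edges and of unmarked vertices have order at most $N$.
\end{enumerate}
\end{definition}

The graph $Y$ need not be a tree, and it may have loops and multiple edges. For an edge $e$ put $\ell(e)=d(C_{e_-},C_{e_+})$. Put $w(v)=1/(4N)$ if $v$ is marked and $w(v)=1/|H_v|$ if not. The \emph{length} and \emph{complexity} of $Y$ are
\[
\ell(Y)=\sum_e\frac{\ell(e)}{|H_e|},\qquad c(Y)=\sum_e\frac1{|H_e|}-\sum_v w(v),
\]
where the sums run over orbits of unoriented edges and of vertices. Both numbers lie in $\frac1{4\cdot N!}\bbZ$.

\begin{definition}[Elementary edge]
An edge $e$ is \emph{elementary} if, for one of its orientations, $e_+$ is unmarked, $e_+\notin He_-$, and $H_e=H_{e_+}$.
\end{definition}

\begin{lemma}[Collapsing]\label{collapse}
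Let $Y$ be a $\mu$-carrier, and let $Y'$ be the graph obtained by collapsing all edges in the orbit of $e$.
\begin{enumerate}
\item If $e$ is elementary, then $Y'$ is a $\mu$-carrier with $c(Y')=c(Y)$. The length of a remaining edge grows by at most $\ell(e)$ for each of its ends in $He_+$.
\item Otherwise, $Y'$ is a $(2\mu+2\ell(e))$-carrier with $c(Y')<c(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The collapsed components are stars centered at the translates of $e_-$, and each star has the same stabilizer as its center. Give it the set and the marking of its center. The contributions of $e$ and $e_+$ to $c(Y)$ cancel. Since $H_{e_+}$ is transitive on $C_{e_+}$ and preserves $C_{e_-}$, every point of $C_{e_+}$ is at distance $\ell(e)$ from $C_{e_-}$. This gives the bound on lengths.

(2) If $v_0$ is an endpoint of a translate of $e$, we may assume that $e_-=v_0$. Choose $p\in C_{e_-}$ and $q\in C_{e_+}$ with $d(p,q)=\ell(e)$. Let $u\in Y'$ be the image of $e$. Mark $u$, put $C_u=H_up$, and extend equivariantly.

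If $e_+\notin He_-$, then $H_u=\gen{H_{e_-},H_{e_+}}$ is $(2\mu+2\ell(e))$-small at $p$. As $e$ is not elementary, $w(e_\pm)\le1/(2|H_e|)$. Hence
\[
c(Y')-c(Y)=-\frac1{|H_e|}+w(e_-)+w(e_+)-\frac1{4N}<0.
\]
If $e_+=he_-$ with $h\in H$, we can choose $h$ so that $hp=q$. Then $H_u=\gen{H_{e_-},h}$ is again $(2\mu+2\ell(e))$-small at $p$, and $c(Y')-c(Y)=-1/|H_e|+w(e_-)-1/(4N)<0$.
\end{proof}

\begin{lemma}[Tidying]\label{tidy}
Let $Y$ be a $\mu$-carrier for $H$ of complexity $c$. Then $c\ge-1/(4N)$, and $H$ has a $\mu$-carrier of complexity $c$ and length at most $\ell(Y)$ with at most $6N|c|$ orbits of edges.
\end{lemma}

\begin{proof}
Call an unmarked vertex $v$ \emph{redundant} if it has degree at most $2$ and $H_v$ fixes each edge at $v$. Let $e$ be an edge ending at such a vertex. Then $e_-\notin Hv$, since otherwise $H\backslash Y$ would be a single loop with no marked vertex. So $e$ is elementary. Collapsing it removes the term $\ell(e)/|H_v|$ from the length, and adds at most as much to one other term. We may therefore assume that no vertex is redundant.

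If $Y$ has no edges, then $c=-1/(4N)$. Otherwise write $c=\sum_v c(v)$, summing over vertex orbits, where
\[
c(v)=\sum_{e}\frac1{2|H_e|}-w(v)
\]
and $e$ runs over the $H_v$-orbits of oriented edges starting at $v$. Let $\nu(v)\ge1$ be the number of these orbits. If $v$ is marked, then $c(v)\ge\nu(v)/(4N)$. If $v$ is unmarked of degree $d$, then $c(v)=(d-2)/(2|H_v|)$, which is at least $\nu(v)/(6N)$ when $d\ge3$. All remaining vertices have $d=2$, $\nu(v)=1$ and $c(v)=0$. No edge joins two of these, since its image would be all of $H\backslash Y$. Hence there are at most $6Nc$ orbits of edges.
\end{proof}

\subsection{Folding}

For oriented edges $e,e'$ starting at a vertex $v$, write $(e|e')=(C_{e_+}|C_{e'_+})_{C_v}$. This quantity is $H$-invariant.

\begin{lemma}[Folding]\label{fold}
For all $\kappa,\lambda\ge 0$ there is $D$ with the following property. Let $\mu\ge\max\{N,4\delta\}$, and let $Y$ be a $\mu$-carrier for $H$ whose sets $C_v$ are $\kappa$-quasiconvex. If $(e|e')\ge D$ for two distinct oriented edges starting at a vertex $v$, then $H$ has a $\mu$-carrier $Y'$ with $c(Y')=c(Y)$ and $\ell(Y')<\ell(Y)-\lambda$.
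\end{lemma}

\begin{proof}
Choose an integer $s>\max\{R+\kappa+2\delta,\ 8\delta+N\lambda\}$ and put $D=2s+(N+2)\delta$. Let $\alpha$ be a bridge from $C_v$ to $C_{e_+}$.

We first find the stabilizer of the folded edge. Put
\[
S_t=\{h\in H_v:(e|he)\ge t\}.
\]
These sets are symmetric and decrease with $t$, and $S_tS_t\subset S_{t-\delta}$ by \eqref{ultra}. Also by \eqref{ultra}, $(e|e)\ge D-\delta$. If $hf_1=f_2$ with $f_1,f_2\in\{e,e'\}$, then $h\in H_v$ and
\begin{equation}\label{contains}
(e|he)\ge\min\{(e|f_2),(f_1|e)\}-\delta\ge D-2\delta=2s+N\delta.
\end{equation}
In particular $1\in S_{2s+N\delta}$. By Lemma \ref{fellow}, applied to $\alpha$ and $h\alpha$, each $h\in S_{2s}$ moves $\alpha(s)$ and $\alpha(s-R)$ by at most $4\delta$. Thus $|S_{2s}|\le N$, and two consecutive terms of
\[
S_{2s}\supset S_{2s+\delta}\supset\dots\supset S_{2s+N\delta}
\]
agree, say $E=S_{t-\delta}=S_t$. Then $E$ is a subgroup of order at most $N$, and it is $\mu$-small at $\alpha(s)$.

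Let $\calE=Ee\cup Ee'$. By \eqref{contains}, any $h\in H$ with $h\calE\cap\calE\ne\emptyset$ lies in $E$. We can therefore perform the following operation equivariantly. Add an unmarked vertex $u$ and an edge from $v$ to $u$, both with stabilizer $E$. Move the initial point of each edge of $\calE$ from $v$ to $u$, and put $C_u=E\alpha(s)$. The result $Y'$ is a $\mu$-carrier with $c(Y')=c(Y)$, and the new edge has length $s$.

Let $f\in\calE$. By \eqref{ultra} we have $(e|f)\ge t-\delta\ge2s$. So $\ell(f)\ge2s$, and by Lemma \ref{fellow} every bridge $\beta$ from $C_v$ to $C_{f_+}$ satisfies $d(\beta(s),C_u)\le4\delta$. Consequently the length of an edge of $Y$ drops by at least $s-4\delta$ for each of its ends that is moved. If both ends are moved, this is seen by applying the estimate to a bridge and to its reverse. The sum of $1/|H_f|$ over the orbits of oriented edges $f$ whose initial point is moved equals $|\calE|/|E|\ge2/|E|$. Hence
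\[
\ell(Y')-\ell(Y)\le\frac{s-2(s-4\delta)}{|E|}\le-\frac{s-8\delta}N<-\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{engine}]
Call a number $c$ \emph{attainable} if there is $\mu$ such that almost every $H_i$ has a $\mu$-carrier of complexity $c$. The Cayley graph of $H_i$ for a generating $r$-tuple, with all vertices marked and $C_h=\{ho\}$, shows that $r-1/(4N)$ is attainable. Complexities lie in $\frac1{4\cdot N!}\bbZ$ and are bounded below, so there is a least attainable number $c$. Fix a corresponding $\mu\ge\max\{N,4\delta\}$, and let $\kappa$ be given by (Q).

For almost every $i$, choose $Y_i$ of least length among the $\mu$-carriers for $H_i$ of complexity $c$. By Lemma \ref{tidy} we may assume that $Y_i$ has at most $6N|c|$ orbits of edges.

Suppose that there is a constant $b$ such that almost every $Y_i$ has an edge $e_i$ of length at most $b$. Then $e_i$ is elementary for almost every $i$, because otherwise Lemma \ref{collapse}(2) would give a smaller attainable number. Collapsing the orbit of $e_i$ yields a $\mu$-carrier of complexity $c$ with fewer orbits of edges, and increases the length by an amount bounded independently of $i$. After at most $6N|c|$ such steps we reach $\mu$-carriers $Y'_i$ of complexity $c$ such that:
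\begin{enumerate}
\item $\ell(Y'_i)\le\ell(Y_i)+\lambda$, with $\lambda$ independent of $i$;
\item for every $L$, all edges of $Y_i'$ have length at least $L$ for almost every $i$.
\end{enumerate}
By (1), the minimality of $Y_i$ and Lemma \ref{fold}, there is $D$ independent of $i$ such that $(e|e')<D$ for all distinct oriented edges of $Y'_i$ with a common initial vertex.

Let $V_i$ be the stabilizer of the base vertex of $Y'_i$, or the trivial group if $Y_i'$ is undefined. It is $\mu$-small at $o$. Let $h\in\lim H_i$, put $K=D+\kappa+3\delta$, and take $L>2K+d(o,ho)$. For almost every $i$ we have $h\in H_i$ and all edges of $Y'_i$ have length at least $L$. If $hv_0\ne v_0$ in such a $Y_i'$, apply Lemma \ref{localglobal} to the sets $C_v$ along a reduced path from $v_0$ to $hv_0$. This gives $d(o,ho)\ge L-K$, which is false. So $h\in\lim V_i$.
\end{proof}

\section{Ascending chains in relatively hyperbolic groups}

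In this section $G$ is hyperbolic relative to Noetherian subgroups, and $X$ is as in \S\ref{relhyp}. All vertex stabilizers are Noetherian. We may assume that $X$ has an edge, since otherwise $G$ is itself Noetherian. The main task is to verify (Q). This is not automatic, because $X$ need not be locally finite.

\begin{lemma}\label{hull}
Suppose that a relatively quasiconvex subgroup $A$ acts cocompactly on a connected subgraph $B\subset X$. Then there is $\kappa$ such that every nontrivial geodesic with endpoints in $B$ stays within $\kappa$ of $B$, and makes an angle at most $\kappa$ with some edge of $B$ at each of its endpoints.
\end{lemma}

\begin{proof}
Take a connected, quasi-isometrically embedded subgraph $B'$ on which $A$ acts cocompactly. Attaching finitely many orbits of paths preserves these properties, so we may assume that $B\subset B'$. By the Morse lemma, $B'$ is $K$-quasiconvex for some integer $K$.

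Let $\gamma$ be a geodesic with endpoints in $B$, and let $e$ be an edge of $\gamma$ outside $B'$. From each endpoint of $e$, follow $\gamma$ away from $e$ for $K+1$ steps and then take a shortest path to $B'$; stop earlier if $\gamma$ ends. These two paths are disjoint. Their terminal points are at distance at most $4K+3$, so they are joined by a path of bounded length in $B'$. It follows that $e$ lies on a circuit of bounded length which contains an edge of $B'$. By fineness, the edges of all such geodesics $\gamma$ fall into finitely many $A$-orbits.

This bounds their distance to $B$, and it reduces the claim on angles to showing that the first edge of $\gamma$ makes a finite angle with some edge of $B$ at the initial point. To see this, follow $\gamma$ to its end and return along an embedded path in $B$.
\end{proof}

\begin{proposition}\label{blocks}
Let $V_1,V_2,\ldots$ be locally relatively quasiconvex subgroups. Suppose that $V_i$ preserves a connected subgraph $C_i\subset X$ with at least one and at most $n$ orbits of edges.
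\begin{enumerate}
\item There is $\kappa'$ such that almost every $C_i$ is $\kappa'$-quasiconvex.
\item If the $C_i$ have an edge in common, then $\lim V_i$ is finitely generated and relatively quasiconvex.
\end{enumerate}
\end{proposition}

\begin{proof}
We cover $C_i$ by translates of finitely many fixed subgraphs, and show that these meet at large angles.

\smallskip\noindent\textbf{Step 1: blocks.}
As $G$ acts cocompactly, there are edges $f^1,\dots,f^n$ and elements $g_i^j\in G$ such that, for almost every $i$, the edges $g_i^jf^j$ lie in $C_i$ and meet every $V_i$-orbit of edges of $C_i$. In case (2) let $f^1$ be the common edge and $g^1_i=1$. Put $W^j=\lim\,(g_i^j)\ii V_ig_i^j$, and let $Z^j$ be the union of the edges which lie in almost every $(g_i^j)\ii C_i$.

The group $W^j$ acts on $Z^j$ with at most $n$ orbits of edges. Indeed, among any $n+1$ edges of $Z^j$, some two are in the same $(g_i^j)\ii V_ig_i^j$-orbit for almost every $i$. Only finitely many elements of $G$ carry the first to the second, so one of these elements lies in $W^j$.

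Let $B^j$ be the component of $Z^j$ containing $f^j$, and let $A^j$ be its stabilizer in $W^j$. Then $A^j$ acts cocompactly on the connected graph $B^j$ with Noetherian vertex stabilizers, so it is finitely generated. Therefore $A^j\le(g_i^j)\ii V_ig_i^j$ for almost every $i$. It follows that $A^j$ is relatively quasiconvex, and that $g_i^jB^j\subset C_i$ for almost every $i$.

Call the $V_i$-translates of the graphs $g_i^jB^j$ the \emph{blocks} of $C_i$. They cover $C_i$. Let $\kappa$ be a constant as in Lemma \ref{hull} which works for all the $B^j$. Since $A^j$ is cocompact on $B^j$ and edge stabilizers are finite, we also have:
\begin{itemize}
\item[($*$)] each edge of $X$ lies in only finitely many $G$-translates of $B^1,\dots,B^n$.
\end{itemize}

\smallskip\noindent\textbf{Step 2: angles between blocks.}
We claim that for almost every $i$, if an edge $e'$ of a block $B'$ makes an angle at most $\theta_0+2\kappa$ with an edge $e$ of a block $B$, then $B'\subset B$.

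Otherwise choose a counterexample for almost every $i$. We may assume that $B$ is a $V_i$-translate of $g_i^jB^j$ for a fixed $j$. Translating by an element of $(g_i^j)\ii V_i$, we may replace $C_i$ with $(g_i^j)\ii C_i$ and assume that $B=B^j$ and that $e$ is one of finitely many representatives of the $A^j$-orbits. By (F1) and ($*$) there are now finitely many possibilities for $e'$ and $B'$. So $B'$ is the same for almost every $i$, and hence $B'\subset Z^j$. Since $B'$ is connected and meets $B^j$, it lies in $B^j$. This is a contradiction.

\smallskip\noindent\textbf{Step 3: geodesics.}
Take $i$ as in Steps 1 and 2, and let $x,y\in C_i$. Choose vertices $x=v_0,\dots,v_m=y$ and blocks $B_k\ni v_{k-1},v_k$ with $m$ minimal. Let $\gamma_k$ be a geodesic from $v_{k-1}$ to $v_k$. If $\gamma_k$ and $\gamma_{k+1}$ made an angle at most $\theta_0$ at $v_k$, then Lemma \ref{hull} and Step 2 would give $B_{k+1}\subset B_k$, contrary to minimality. By (F2) and induction, $\gamma_1\cdots\gamma_m$ is a geodesic. It stays within $\kappa$ of $C_i$, so $C_i$ is $(\kappa+\delta)$-quasiconvex. This proves (1).

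For (2), let $x$ be an endpoint of $f^1$, let $g\in W^1=\lim V_i$, and carry out this construction with $y=gx$. By (F1) there are finitely many possibilities for $(\gamma_1,\dots,\gamma_m)$ as $i$ varies. The block $B_k$ contains an edge making an angle at most $\kappa$ with the first edge of $\gamma_k$. So by (F1) and ($*$) there are finitely many possibilities for $(B_1,\dots,B_m)$. This tuple is thus the same for almost every $i$, and all the $B_k$ lie in $Z^1$. Hence $gx\in B^1$, and so $g\in A^1$. We conclude that $\lim V_i=A^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $V$ is $\mu$-small at $x$, with generating set $S$, and that $f$ is an edge at $x$. The $V$-translates of $f$ and of geodesics $[x,sx]$, $s\in S$, form a connected subgraph $C(V,x,f)$. It has at most $\mu^2+1$ orbits of edges, and it is at Hausdorff distance at most $\mu+1$ from $Vx$.

Let $U$ be the Chabauty limit of locally relatively quasiconvex subgroups $H_i$ of bounded rank. If (Q) failed for some $\mu$, there would be locally relatively quasiconvex subgroups $V_k$, $\mu$-small at points $x_k$, such that $V_kx_k$ is not $k$-quasiconvex. The associated subgraphs would contradict Proposition \ref{blocks}(1).

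So Theorem \ref{engine} gives $\mu$ and subgroups $V_i\le H_i$, $\mu$-small at $o$, with $\lim V_i=U$. Fix an edge $f$ at $o$. By Proposition \ref{blocks}(2), applied to the graphs $C(V_i,o,f)$, the group $U$ is finitely generated and relatively quasiconvex. Finally, an ascending chain with finitely generated union stabilizes.
\end{proof}

We recover the following result of \cite{BHKLM}, by essentially their argument.

\begin{corollary}\label{hyp3}
The fundamental group $\Gamma$ of a complete orientable hyperbolic $3$-manifold of finite volume satisfies $\omega$ACC.
\end{corollary}

\begin{proof}
The group $\Gamma$ is hyperbolic relative to its cusp subgroups. By tameness \cite{Ago04,CG} and the covering theorem \cite{Can}, a finitely generated subgroup is either a virtual fiber or geometrically finite. In the latter case it is relatively quasiconvex \cite{Hru}. So Theorem \ref{B} applies to a chain of bounded rank unless its union $U$ contains a virtual fiber $F$. In that case $F$ is finitely generated and normal in a finite index subgroup $\Gamma'$ with $\Gamma'/F\cong\bbZ$. Then $U\cap\Gamma'$ is finitely generated, and so is $U$.
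\end{proof}

\section{Ascending chains in acylindrical graphs of groups}

\begin{proof}[Proof of Theorem \ref{C}]
Let $T$ be the Bass--Serre tree, let $o\in T$, and let $U$ be the union of a chain $H_1\le H_2\le\cdots$ of bounded rank. We show that $U$ is finitely generated.

If $V$ is $\mu$-small at $x$, with generating set $S$, then the convex hull of $Vx$ is the union of the $V$-translates of the segments $[x,sx]$, $s\in S$. It has at most $\mu^2$ orbits of edges and lies within $\mu$ of $Vx$. So (Q) holds, and Theorem \ref{engine} gives $\mu$ and subgroups $V_i\le U$, $\mu$-small at $o$, with $\lim V_i=U$.

Let $T_U$ be the convex hull of $Uo$. Any finite set of its edges lies in the convex hull of $V_io$ for almost every $i$, so $U$ has at most $\mu^2$ orbits of edges on $T_U$. Thus $U=\pi_1(\bbA,v_0)$ for a finite graph of groups $\bbA$, where $v_0$ is the image of $o$. The edge groups of $\bbA$ are finitely generated, and its vertex groups $A_v$ are countable and satisfy $\omega$ACC. It suffices to prove that each $A_v$ is finitely generated.

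The group $V_i$ is generated by at most $\mu$ elements, each represented by an $\bbA$-path $(a_0,e_1,\dots,e_n,a_n)$ with $n\le\mu$. Let $A_{v,i}\le A_v$ be generated by the edge groups incident to $v$ and by the entries $a_j$ of these paths which are located at $v$. The rank of $A_{v,i}$ is bounded independently of $i$. Let $\bbA_i$ be obtained from $\bbA$ by replacing each $A_v$ with $A_{v,i}$. Every element of $V_i$ is represented by an $\bbA_i$-path. Since the edge groups are unchanged, reduced $\bbA_i$-paths are reduced in $\bbA$.

Let $a\in A_v$, and let $p$ be an $\bbA$-path from $v_0$ to $v$ with trivial entries. For almost every $i$ we have $[pap\ii]\in V_i$, so $a$ is equivalent to a reduced $\bbA_i$-path from $v$ to $v$. By the normal form theorem this path has length zero, that is, $a\in A_{v,i}$. So every finite subset of $A_v$ lies in some $A_{v,i}$, and Lemma \ref{closure}(3) completes the proof.
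\end{proof}

Acylindricity cannot be dropped, as the group $\gen{a,t\mid tat\ii=a^2}$ shows.

\section{Three-manifold groups}

We refer to \cite{AFW} for the prime decomposition, geometrization, and the standard facts on Seifert manifolds used below.

\begin{lemma}\label{seifert}
The fundamental group of an orientable Seifert manifold, compact or not, satisfies $\omega$ACC.
\end{lemma}

\begin{proof}
By Lemma \ref{closure}(2) it is enough to treat the fundamental group of the base orbifold. If the base is not closed, this is a free product of cyclic groups, and Theorem \ref{C} applies. If the base is closed, the group is virtually abelian and hence Noetherian, or it is cocompact Fuchsian. In the latter case it is hyperbolic and locally quasiconvex, and Theorem \ref{B} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The hypothesis passes to the orientation cover and to the double along $\partial M$, and the double retracts onto $M$. By Lemma \ref{closure}(1) we may assume that $M$ is orientable and has no boundary.

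By the prime decomposition, we can add finitely many spheres in each piece so that all pieces become irreducible when their boundary spheres are capped with balls. The spheres split $\pi_1(M)$ as a graph of groups with trivial edge groups. By Theorem \ref{C} we may therefore assume that the family consists of tori and that the pieces are irreducible. By geometrization, after adding finitely many incompressible tori in each piece, every piece is Seifert fibered or has hyperbolic interior of finite volume. If there are no tori, we are done by Corollary \ref{hyp3} and Lemma \ref{seifert}.

Call a piece \emph{thin} if it is $T^2\times I$ or the twisted $I$-bundle $\mathcal K$ over the Klein bottle. If all pieces are thin, the Bass--Serre tree is a line and $\pi_1(M)$ is virtually polycyclic. Assume this is not the case. Then a maximal string of pieces $T^2\times I$ is finite or is a ray. We shrink it to a torus or delete it, respectively, without changing $\pi_1(M)$. The remaining Seifert pieces other than $\mathcal K$ have hyperbolic base. The manifold $\mathcal K$ has one boundary torus and two Seifert fibrations, and no two copies of it are adjacent.

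Erase every torus on which the fibers from the two sides are isotopic, allowing either fibration on a copy of $\mathcal K$. The new pieces are hyperbolic manifolds, copies of $\mathcal K$, and Seifert manifolds which are exhausted by compact ones with hyperbolic base. Their fundamental groups satisfy $\omega$ACC. By Theorem \ref{C}, it remains to show that the new Bass--Serre tree is acylindrical.

The stabilizers of two distinct edges at a hyperbolic vertex intersect trivially. At a Seifert vertex which is not thin, they intersect in the fiber subgroup. Suppose that $g\ne1$ fixes a segment of length $5$. Among its interior vertices there are two, neither of them thin, which are adjacent or are separated by one thin vertex. Both must be Seifert, and $g$ lies in both fiber subgroups. These are maximal cyclic subgroups of the same torus group, so they coincide. If the two vertices are adjacent, the torus between them should have been erased. If not, they are interchanged by the intermediate group $\pi_1(\mathcal K)$, so the common fiber subgroup is normal in $\pi_1(\mathcal K)$. It is then the fiber subgroup of one of the two fibrations of $\mathcal K$, and again the torus should have been erased. So segments of length $5$ have trivial stabilizers.
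\end{proof}

\section{Chains that do not stabilize}

\subsection{Convex subgraphs in small cancellation quotients}

\begin{setup}\label{sc}
Let $F$ be a free group acting on its Cayley tree $T$, or a free product of two groups acting on its Bass--Serre tree $T$. Take finitely many cyclically reduced relators of length at least $100$ whose symmetrization satisfies $C'(1/100)$. For free products, length means syllable length. Let $\calR$ be the set of conjugates of the relators and their inverses, and let $|r|$ be the translation length of $r\in\calR$. Put $N=\gen{\calR}$, $G=F/N$ and $X=N\backslash T$.
\end{setup}

Greendlinger's lemma \cite[Theorems V.4.4 and V.9.3]{LS} implies:
\begin{itemize}
\item[(G)] for every $1\ne g\in N$ and $x\in T$, the segment $[x,gx]$ shares a subsegment of length greater than $\frac9{10}|r|$ with the axis of some $r\in\calR$.
\end{itemize}
In particular $N$ acts freely on $T$. The next lemma is a form of the well-known ``no missing shells'' criterion; compare \cite{MW}.

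\begin{lemma}\label{convex}
Assume Setup \ref{sc}. Let $\widehat H\le F$ preserve a subtree $T_0$. Let $\calR_0$ be the set of $r\in\calR$ whose axis shares a segment of length at least $|r|/10$ with $T_0$, and suppose that $\calR_0\subset\widehat H$. Then $\widehat H\cap N=\gen{\calR_0}$, and the image $X_0$ of $T_0$ in $X$ is convex.
\end{lemma}

\begin{proof}
Suppose that $1\ne g\in N$ and $x,gx\in T_0$. The element $r$ given by (G) lies in $\calR_0$, and $d(x,r^{\pm1}gx)<d(x,gx)$ for one choice of sign. By induction $g\in\gen{\calR_0}$. This proves the first claim. It also shows that $X_0=\gen{\calR_0}\backslash T_0$, so paths in $X_0$ lift to $T_0$.

If $X_0$ is not convex, there is a nontrivial geodesic $q$ with endpoints in $X_0$ and no edge in $X_0$. Let $p$ be a shortest path in $X_0$ with the same endpoints. Lift $pq\ii$ to a segment $[x,gx]$, where $1\neq g\in N$, so that $p$ lifts into $T_0$. Let $\sigma$ be the subsegment given by (G), lying on the axis of $r$. As $q$ is a geodesic, at most $|r|/2$ edges of $\sigma$ lie over $q$. So $r\in\calR_0\subset\widehat H$, and the whole axis of $r$ lies in $T_0$. Then all of $\sigma$ lies over $p$, and $p$ can be shortened within $X_0$. This is a contradiction.
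\end{proof}

\subsection{Quasiconvex chains in hyperbolic groups}

Consider a relator $uW(y,z)$, where $W$ is a long word. It imposes the rule that in any action of the group, a point fixed by $y$ and $z$ is fixed by $u$. We choose rules under which a cycle of length $2^{k+1}$ with two antipodal markers produces a similar cycle of half the length, provided the markers are an even distance apart. The process stops at length $2$.

\begin{proof}[Proof of Theorem \ref{D}(1)]
Let $F$ be free on $s,t,a,b,c,p,q$. The following table lists twelve triples $(y_m,z_m,u_m)$, which we number $m=1,\dots,12$.
\[
\begin{array}{c|c|c|l}
 &y&z&u\\ \hline
\text{(R1)}&a&p&q\\
\text{(R2)}&q&p&t^2pt^{-2},\quad t^2qt^{-2},\quad t^{-2}pt^2,\quad t^{-2}qt^2\\
\text{(R3)}&bqb\ii&p&b\\
\text{(R4)}&b&p&c,\quad sbs\ii\\
\text{(R5)}&c&p&t^2ct^{-2},\quad t^2st\ii s\ii\\
\text{(R6)}&a&c&sas\ii,\quad sps\ii
\end{array}
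\]
For a large integer $L$, let $G$ be the quotient of $F$ by the relators
\[
R_m=u_m\prod_{j=mL+1}^{(m+1)L}y_mz_m^{\,j}\qquad(1\le m\le12).
\]
They are cyclically reduced, have length at least $L^2$, and are not proper powers. Each exponent $j$ occurs only once in the presentation. So no piece contains one of the displayed powers $z_m^j$ together with both neighboring letters, and pieces have length $O(L)$. For large $L$ we are in Setup \ref{sc}, and $G$ is torsion-free and hyperbolic. Moreover, any subword of the cyclic word $R_m$ of length at least $|R_m|/10$ contains one of the displayed factors $y_mz_m^j$.

\smallskip\noindent\textbf{Step 1: the subgroups.}
For $n\ge1$ let $\Gamma_n$ be the labeled graph with vertices $(k,j)$, where $0\le k\le n$ and $j\in\bbZ/2^{k+1}$, and with the following edges:
\begin{itemize}
\item a $t$-edge from $(k,j)$ to $(k,j+1)$;
\item an $s$-edge from $(k,2j)$ to $(k-1,j)$, for $k\ge1$;
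\item an $a$-loop at $(k,0)$ and a $b$-loop at $(k,2^k)$;
\item a $p$-loop and a $q$-loop at $(k,2j)$;
\item a $c$-loop at $(k,2j)$, for $k\ge1$.
\end{itemize}
The graph $\Gamma_n$ is folded. So $\widehat K_n=\pi_1(\Gamma_n,(n,0))$ is a subgroup of $F$, and the universal cover of $\Gamma_n$ is a $\widehat K_n$-invariant subtree $T_n\subset T$ containing $1$. Let $K_n\le G$ be the image of $\widehat K_n$.

The letters of $y_m$ and $z_m$ label only loops. If $y_mz_m$ can be read from a vertex $v$, then all of these letters label loops at $v$, and one checks row by row that $u_m$ labels a closed path at $v$. For (R4), note that $(k,2^k)$ carries a $p$-loop only when $k\ge1$. Hence each cyclic permutation of $R_m$ beginning with a factor $y_mz_m^j$ labels a closed path at $v$. This verifies the hypothesis of Lemma \ref{convex} for $\widehat K_n$ and $T_n$. So $K_n$ acts cocompactly on a convex subgraph $X_n$ of the Cayley graph $X$, and $K_n$ is quasiconvex.

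\smallskip\noindent\textbf{Step 2: the chain.}
The inclusion $\Gamma_n\subset\Gamma_{n+1}$ gives $sK_ns\ii\le K_{n+1}$. So the quasiconvex subgroups $H_n=s^{-n}K_ns^n$ form an ascending chain. If $H_n=H_{n+1}$, then $s\ii as\in K_n$. This word is geodesic by (G), so $s\ii\in X_n$ by convexity. But the exponent sum of $s$ defines a homomorphism $G\to\bbZ$ which is nonnegative on the vertices of $X_n$. Hence the chain is strictly ascending.

\smallskip\noindent\textbf{Step 3: three generators.}
Put $d=2^n$ and $K=\gen{a,\,p,\,t^dbt^d}\le K_n$. We show that $K=K_n$. Let $G$ act on the right on $K\backslash G$, and put $v_{k,j}=Ks^{n-k}t^j$ for $0\le k\le n$ and $j\in\bbZ$. By (R1) and (R2), if $a$ and $p$ fix $v_{k,0}$, then $p$ and $q$ fix every $v_{k,2j}$. We prove by descending induction on $k$ that
\begin{equation}\label{level}
a,\ p,\ t^{2^{k+1}}\text{ fix }v_{k,0},\qquad\text{and}\qquad b\text{ fixes }v_{k,2^k}.
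\end{equation}

Let $k=n$. The elements $a,p$ fix $v_{n,0}$, and $v_{n,d}\,b=v_{n,-d}$. As $d$ is even, $bqb\ii$ and $p$ fix $v_{n,d}$. By (R3) so does $b$. Thus $v_{n,d}=v_{n,-d}$, and \eqref{level} holds.

Now assume \eqref{level} for some $k\ge1$. Since $2^k$ is even, (R4) shows that $c$ fixes $v_{k,2^k}$. By the first rule of (R5) and periodicity, $c$ fixes every $v_{k,2j}$. The second rule of (R5) then gives $v_{k,2j+2}\,s=v_{k,2j}\,st$, and so
\[
v_{k,2j}\,s=v_{k-1,j}\qquad\text{for all }j.
\]
In particular $v_{k-1,2^k}=v_{k-1,0}$. By (R4), $b$ fixes $v_{k-1,2^{k-1}}$. By (R6), $a$ and $p$ fix $v_{k-1,0}$. This completes the induction.

Along the way we have shown that $(k,j)\mapsto v_{k,j}$ defines a label-preserving map from $\Gamma_n$ to the Schreier graph of $K$. It sends $(n,0)$ to the trivial coset, so $K_n\le K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(2)]
Suppose that there is a strictly ascending chain. By the theorems of Stallings and Grushko, each of its terms is free or one-ended. Quasiconvex free subgroups are locally quasiconvex, so by Theorem \ref{B} (or \cite{KL}) only finitely many terms are free. By Delzant \cite{Del}, a torsion-free hyperbolic group has finitely many conjugacy classes of one-ended $2$-generated subgroups; see also \cite{KW}. So two terms are conjugate. This is impossible, because a quasiconvex subgroup of a hyperbolic group is never conjugate to a proper subgroup of itself \cite{MT}.
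\end{proof}

\subsection{Peripheral subgroups satisfying \texorpdfstring{$\omega$}{omega}ACC}

Let $A=\gen{t,\sigma,\beta\mid[t,\sigma]}\cong\bbZ^2*\bbZ$, and let $B=\bigoplus_{\bbZ}S_3$ be a restricted direct product of symmetric groups. Put $P=B\rtimes A$, where $t$ acts by the shift and $\sigma,\beta$ act trivially. The group $P$ is finitely generated. Let $\tau\colon P\to\bbZ$ be the exponent sum of $t$.

\begin{lemma}\label{P}
The group $P$ satisfies $\omega$ACC.
\end{lemma}

\begin{proof}
Let $H_1\le H_2\le\cdots$ have rank at most $r$. The images in $A$ stabilize by Theorem \ref{C}, so it suffices to show that $H_i\cap B$ stabilizes. Suppose first that all $H_i$ lie in $\ker\tau=B\times(A\cap\ker\tau)$. Then $H_i\cap B$ lies in an $r$-generated subgroup of $B$, and so has order at most $6^{6^r}$. Otherwise some $H_i$ contains an element $h$ with $\tau(h)\ne0$. Conjugation by $h$ makes the abelian groups $B'=[B,B]$ and $B/B'$ into finitely generated modules over the Noetherian ring $\bbZ[h^{\pm1}]$. For $j\ge i$, the group $H_j\cap B'$ and the image of $H_j\cap B$ in $B/B'$ are submodules, so they stabilize.
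\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(3)]
For a group element $g$ write $g_k=t^kgt^{-k}$. Choose noncommuting elements $\xi,\eta$ in the zeroth factor of $B$, and put
\[
y=\xi\sigma,\qquad b=\eta\beta,\qquad c=\sigma b\sigma\ii,\qquad Q_n=\gen{y,b_0,\dots,b_n}.
\]
The elements $\sigma,\beta_0,\dots,\beta_n$ freely generate a free subgroup of $A$. So $Q_n$ is free on the given generators and maps injectively to $A$. The element $yb_ky\ii=\xi c_k\xi\ii$ has the same image in $A$ as $c_k$, and it equals $c_k$ exactly when $k\ne0$. Therefore, for $0\le k\le n$,
\begin{equation}\label{test}
c_k\in Q_n\iff k\ge1 .
\end{equation}

Let $F=P*\gen s$. For large $L$, let $G$ be its quotient by the two relators
\[
R_1=s_{-1}W_1(c,s),\qquad R_2=b_{-1}W_2(c,s),\qquad W_m(c,s)=\prod_{j=mL+1}^{(m+1)L}cs^j .
\]
They have at least $2L$ syllables. Each exponent of $s$ occurs only once, so pieces have at most $3$ syllables. Thus we are in Setup \ref{sc}. As for any finitely related $C'(1/6)$ quotient of a free product, the factors embed, the graph $X$ is fine and hyperbolic, and $G$ is hyperbolic relative to $\{P,\gen s\}$; see \cite{Bow,Osi06}. Both peripheral subgroups satisfy $\omega$ACC.

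Let $e$ be the edge of $T$ joining the vertices $P$ and $\gen s$. Put $\widehat H_n=\gen{Q_n,s_0,\dots,s_n}\le F$, and let $T_n$ be the union of the $\widehat H_n$-translates of $e,te,\dots,t^ne$. These edges lie in distinct $Q_n$-orbits, since $\tau(Q_n)=0$. Hence the Bass--Serre tree of the star of groups $Q_n*\gen{s_0}*\dots*\gen{s_n}$ maps locally injectively, and so injectively, onto $T_n$. Thus $\widehat H_n$ is this free product, $T_n$ is a subtree, and the edges of $T_n$ at the vertex $P$ are the $gt^ke$ with $g\in Q_n$ and $0\le k\le n$.

Define $\calR_0$ as in Lemma \ref{convex} for the subtree $T_n$, and let $r\in\calR_0$. Then $T_n$ contains two consecutive edges $ge,gce$ of the axis of $r$ which correspond to a syllable $c$ inside some $W_m$. Here $r^{\pm1}=gR'g\ii$, where $R'$ is the cyclic permutation of $R_m$ beginning with that syllable. After conjugating by an element of $\widehat H_n$, we may assume that $g=t^k$ with $0\le k\le n$. Then $t^kc\in Q_nt^l$ for some $l$, and applying $\tau$ gives $l=k$. So $c_k\in Q_n$, and $k\ge1$ by \eqref{test}. Since $R'$ is conjugate to $R_m$ by a word in $c$ and $s$, the element $r^{\pm1}$ is an $\widehat H_n$-conjugate of one of
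\begin{equation}\label{rels}
s_{k-1}W_1(yb_ky\ii,s_k),\qquad b_{k-1}W_2(yb_ky\ii,s_k)\qquad(1\le k\le n).
\end{equation}
All of these lie in $\widehat H_n\cap N$, so Lemma \ref{convex} applies.

It follows that the image $H_n\le G$ of $\widehat H_n$ is presented by the generators $y,b_0,\dots,b_n,s_0,\dots,s_n$ and the relators \eqref{rels}. Eliminating $s_0,b_0,s_1,b_1,\dots$ in turn shows that $H_n$ is free on $y,b_n,s_n$. Clearly $H_{n-1}\le H_n$. The inclusion is proper, because the homomorphism $H_n\to\bbZ/L$ with $b_n\mapsto1$ and $y,s_n\mapsto0$ vanishes on $H_{n-1}$.

Lemma \ref{convex} also shows that $H_n$ acts cocompactly on a convex subgraph $X_n\subset X$. This graph is fine and hyperbolic, so it defines a relatively hyperbolic structure on $H_n$. Let $K\le H_n$ be finitely generated. Since $H_n$ is free, $K$ is undistorted in $H_n$. Undistorted subgroups of finitely generated relatively hyperbolic groups are relatively quasiconvex \cite[Theorem 1.5]{Hru}. So $K$ acts cocompactly on a connected subgraph which is quasi-isometrically embedded in $X_n$, and hence in $X$. Therefore $H_n$ is locally relatively quasiconvex in $G$.
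\end{proof}

\end{document}
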